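\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Reconnection Geometry Sets the Velocity Statistics of Tracers on Quantized Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By following point tracers that slide along quantized vortices through a self-similar reconnection, we derive the exact tails of their velocity distributions. For overdamped tracers, the accepted $1/v^3$ law requires that a finite fraction of them reach the singular point. This happens when a ring collapses, but not at a simple reconnection, whose tips repel tracers. There the tail is $v^{-4-\gamma}$, while tracers with inertia are ejected with speeds distributed as $v^{-1-\sqrt{1+\gamma}}$. The number $\gamma$ measures the bending of the incoming tips. For a nondegenerate Gross-Pitaevskii reconnection it is the squared ratio of the approach and separation prefactors.
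\end{abstract}

\maketitle

In the statistical description of classical turbulence that goes back to Kolmogorov \cite{k41}, strong departures from Gaussian behavior belong to small-scale differences and gradients. The velocity at a point of a homogeneous, isotropic flow is itself close to Gaussian \cite{classical}.

Superfluid $^4$He behaves differently. Its vorticity is carried by thin lines of fixed circulation $\kappa$ \cite{donnelly}, which trap tracer particles and which reconnect. Near a reconnection at $t=0$ the distance between two lines is $\delta\simeq A^{\mp}\sqrt{\kappa|t|}$, with prefactors $A^-$ before and $A^+$ after. Paoletti, Fisher, Sreenivasan, and Lathrop \cite{pfsl} measured tracer velocity distributions with $1/v^3$ tails. They explained the exponent by noting that a speed $v\propto|t|^{-1/2}$, sampled uniformly in time, has ${\rm Pr}(v)\propto|dt/dv|\propto v^{-3}$.

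Such tails have since been seen at scales below the intervortex spacing \cite{lamantia}, traced to trapped particles \cite{mastracci}, and fitted to data taken down to $0.19$~K \cite{goodwin}. The $1/r$ flow around a vortex gives the same exponent for the fluid velocity \cite{eulerian}. For trapped particles the usual explanation remains reconnection \cite{mastracci}; a superstatistical model has also been proposed \cite{beck}. The closest theoretical work is that of Bray and Mazenko \cite{bray}, who found $v^{-4}$ for strings weighted by their length, from scaling and from a Gaussian closure. Neither that weighting nor the argument of Ref.~\cite{pfsl} accounts for the transport of tracers along the line, which decides how many of them get close to the event.

In this Letter, we solve the transport problem for a general self-similar event, including smooth corrections to scaling. We obtain the condition under which the $1/v^3$ law holds, together with its amplitude, Eq.~(\ref{law1}). At a simple reconnection the condition fails, and the law is replaced by Eq.~(\ref{law2}) for overdamped tracers and by Eq.~(\ref{law3}) for tracers with inertia. The results are proved for cumulative tails; ${\rm Pr}(v)\sim v^{-p}$ is shorthand for a cumulative tail proportional to $v^{1-p}$.

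We use dimensionless variables with $\kappa=1$ and place the event at $\X=0$, $t=0$. The lines sweep out a surface $\Sigma$ in space-time. Let $\Sigma_\eps$ be its image under the magnification $(\X,t)\to(\X/\eps,t/\eps^2)$. Our hypothesis on the vortices is that \emph{on every compact set excluding the origin, the surfaces $\Sigma_\eps$ form a smooth family down to and including $\eps=0$, and are transverse to the planes $t=$ const.} The limit $\Sigma_0$ is scale invariant. Its lines are therefore $\sqrt{-t}\,\G(\xi)$ for $t<0$, straight rays at $t=0$, and $\sqrt t\,\G_+(\xi)$ for $t>0$, where $\xi$ is arclength on the profile. No symmetry or planarity is assumed.

We call a reconnection \emph{simple} if $\G$ and $\G_+$ each have two unbounded branches and, on each branch of $\G$, the function $U=|\G|^2/4$ has only one critical point, a nondegenerate minimum. We put this tip at $\xi=0$, suppose $b=|\G(0)|>0$, and define
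\begin{equation}
\gamma=\G\cdot\G_{\xi\xi}\big|_{\xi=0},\qquad U_{\xi\xi}(0)=\tfrac12(1+\gamma)>0 .
\label{gamma}
\end{equation}
Thus $\gamma$ is the distance from the event to the tip, multiplied by the curvature of the tip directed away from the event. The two incoming branches contribute additively, so we treat one at a time.

The hypothesis holds at every nondegenerate reconnection of a smooth wave function, in particular in the Gross-Pitaevskii equation \cite{local,villois}. Nondegenerate means that the wave function has a space-time derivative of rank two at the event, so that $\Sigma$ is smooth there, and that $t$ restricted to $\Sigma$ has a nondegenerate saddle. After a rotation, $\Sigma$ is then a graph over the $xy$ plane with $z=O(x^2+y^2)$ and
\begin{equation}
t=x^2/a^2-y^2/b^2+\text{cubic and higher terms}.
\label{hyp}
\end{equation}
The magnified graph is smooth in $\eps$, and the profiles are hyperbolas. We have $A^-=2b$ and $A^+=2a$, and the incoming tip has curvature $b/a^2$. The reconnection is simple, with
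\begin{equation}
\gamma=b^2/a^2=(A^-/A^+)^2 .
\label{gammaA}
\end{equation}

For the tracers we adopt the sliding model of Ref.~\cite{mineda}, with inertia retained. A tracer stays on the line without disturbing it, and obeys
\begin{equation}
\dot\X=\V+w\T,\qquad \ddot\X\cdot\T=(\mathbf u\cdot\T-w)/t_p .
\label{model}
\end{equation}
Here $\T$ is the unit tangent, $\V$ is the velocity of the line perpendicular to itself, $\mathbf u$ is any smooth normal-fluid velocity, and $t_p\in[0,\infty]$ is the Stokes time. Overdamped tracers have $t_p=0$, meaning $w=\mathbf u\cdot\T$. For $t_p>0$ we use $\dot\T=(\partial_s\V)^\perp+w\K$, where $s$ is arclength and $\K$ is the curvature vector, to write
\begin{equation}
\dot w=\V\cdot\partial_s\V+w\,\V\cdot\K+(\mathbf u\cdot\T-w)/t_p .
\label{wdot}
\end{equation}
This is linear in $w$, so speeds can diverge only at the origin.

We fix a small radius $L$ and then small times $t_1,t_2\ll L^2$. Tracers are released at $t=-t_1$ with $|\X|\le L/2$ and $|w|\le t_1^{-1/2}$. They are followed until $t=t_2$ or until they reach the sphere $|\X|=L$. A tracer that reaches the origin is called \emph{captured} and is followed no further. Let $N(v)$ be the time spent at speeds above $v$, summed over tracers. Up to normalization, $N(v)$ is the cumulative tail that a camera samples.

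We first collect the estimates that follow from the hypothesis. With $\rho=(|\X|^4+t^2)^{1/4}$, and $C$ denoting various constants,
\begin{equation}
\begin{gathered}
|\V|\le C/\rho,\qquad |\partial_s\V|\le C/\rho^2,\\
|\K|\le C(|t|/\rho^3+1),\qquad \X^\perp=2t\V+O(\rho^2),
\end{gathered}
\label{bounds}
\end{equation}
where $\X^\perp$ is the part of $\X$ perpendicular to $\T$. To see this, magnify with $\eps=\rho$, which brings the point to the compact shell $\rho=1$. There $\V$ and $\partial_s\V$ are bounded. The curvature is $O(|t|+\eps)$, because $\Sigma_0$ is straight at $t=0$. Finally $\X^\perp-2t\V=O(\eps)$, because it vanishes on a scale-invariant surface. Undoing the magnification gives (\ref{bounds}).

Write $r=|\X|$ and $\eta=r/\sqrt{|t|}$. We call $\eta\ge\eta_0$, with $\eta_0$ large, the far zone. By (\ref{bounds}), the outward tangent there makes an angle $\theta=O(\eta^{-2}+r)$ with $\X$, so we may take $\cos\theta\ge0.9$. Orienting $\T$ outward, we have for $t_p>0$
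\begin{equation}
\begin{split}
\dot r&=w\cos\theta+O(r^{-1}),\\
\dot w&=O(r^{-3})+w\,O(|t|r^{-4}+r^{-1}).
\end{split}
\label{far}
\end{equation}

For $t<0$ we set $\eps=\sqrt{-t}$ and let a prime denote differentiation with respect to $\tau=-\ln(-t)$, so that $\eps'=-\eps/2$. The line is $\eps\,\G(\xi,\eps)$, where $\G(\cdot,\eps)$ is the slice $t=-1$ of $\Sigma_\eps$. For bounded $\xi$, differentiation gives
\begin{equation}
\begin{split}
\eps\dot\X&=\G_\xi\,\xi'-\G/2+O(\eps),\\
\eps^3\ddot\X\cdot\T&=\xi''-U_\xi/2+O(\eps).
\end{split}
\label{kin}
\end{equation}
Hence (\ref{model}) becomes
\begin{align}
\xi'&=U_\xi+O(\eps) &&(t_p=0),\label{over}\\
\xi''&=U_\xi/2+O(\eps) &&(t_p>0).\label{inert}
\end{align}
The remainders are $\eps$ times smooth functions. Together with $\eps'=-\eps/2$, each equation is thus a smooth autonomous system. Both drive the tracer up the gradient of $|\G|^2$, and therefore \emph{away} from a tip.

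Before the event every tracer satisfies
\begin{equation}
|\dot\X|\le C/\sqrt{-t}.
\label{apriori}
\end{equation}
For $t_p=0$ this follows from (\ref{bounds}), for any event. For $t_p>0$ at a simple reconnection, put $q=\eps w$. In the far zone, (\ref{far}) reads
\begin{equation*}
\begin{split}
\eta'&=\eta/2+q\cos\theta+O(\eta^{-1}),\\
q'&=-q/2+O(\eta^{-3})+q\,O(\eta^{-4}+\eps/\eta).
\end{split}
\end{equation*}
So $|q|$ decreases there whenever $|q|\ge1$. Moreover, a tracer with $q\ge-1$ keeps this property, has $\eta'>0$, and never leaves the far zone. In the bounded near zone $\eta\le\eta_0$, we have $\xi'=q+O(1)$ and $q'=O(1+|q|)$. If $|q|$ exceeds a large constant there, then $dq/d\xi$ is bounded. The tracer then crosses the near zone with a bounded change of $q$, exits moving outward, and does not return. Hence $q$ is bounded, which proves (\ref{apriori}).

It follows that $\X$ has a limit as $t\uparrow0$, and that no tracer reaches the sphere before then. It also follows that a captured tracer has $r\le2C\eps$, so its orbit under (\ref{over}) or (\ref{inert}) is bounded.

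We can now determine when the $1/v^3$ law holds. Take $t_p=0$, any event that satisfies the hypothesis, and any finite distribution $dn$ of tracers. Along a captured orbit, $U'=U_\xi^2+O(\eps)$ and $U$ is bounded. Hence $U$ converges and $\int U_\xi^2\,d\tau<\infty$, and uniform continuity gives $U_\xi\to0$. Thus $\eta$ has a limit $\eta_*$, and (\ref{kin}) gives $\sqrt{-t}\,|\dot\X|\to\eta_*/2$. The time this tracer spends above speed $v$ is $[\eta_*^2/4+o(1)]v^{-2}$. A tracer that is not captured has bounded speed and contributes nothing for large $v$. By (\ref{bounds}), no tracer contributes more than $Cv^{-2}$, so dominated convergence yields
\begin{equation}
\lim_{v\to\infty}v^2N(v)=\frac14\int_{\rm captured}\eta_*^2\,dn .
\label{law1}
\end{equation}

A tracer riding exactly on a tip has $\eta_*=A^-/2$, and we recover the law of Ref.~\cite{pfsl} with its amplitude. A collapsing ring, for which $\G$ is closed, captures all its tracers and gives a true $1/v^3$ tail. A nondegenerate local maximum of $|\G|$ attracts an interval of orbits of (\ref{over}) and does the same. A simple reconnection does not, as we show next.

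From here on the reconnection is simple. The tracers have a continuous, compactly supported initial density $f$, in $s$ if $t_p=0$ and in $(s,w)$ if $t_p>0$. The tip at $\eps=0$ is a hyperbolic equilibrium. Its eigenvalues are $\nu/2$ and $-1/2$ for (\ref{over}), and $\pm\nu/2$ and $-1/2$ for (\ref{inert}), where by (\ref{gamma})
\begin{equation}
\nu=\begin{cases}1+\gamma,&t_p=0,\\ \sqrt{1+\gamma},&t_p>0.\end{cases}
\label{nu}
\end{equation}
At $\eps=0$ this equilibrium is the only orbit bounded for all $\tau$. Indeed $\xi U_\xi>0$ for $\xi\ne0$, so $\xi^2$ is increasing under (\ref{over}) and convex under (\ref{inert}). Every captured orbit, being bounded, therefore converges to the equilibrium. The captured tracers are exactly those on its stable manifold. They form a single point of the initial line if $t_p=0$, and a curve in the $(s,w)$ plane if $t_p>0$. We assume that $f>0$ somewhere on this set. The set has measure zero, so the limit (\ref{law1}) vanishes and the tail is decided by near misses.

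To count these we use the standard analysis of passage near a saddle \cite{shilnikov}. In a small box around the equilibrium, choose smooth coordinates $(p,\zeta)$ in which the stable manifold is $p=0$ and the unstable manifold is $\zeta=0$. Then $\zeta$ decays exponentially, and
\begin{equation*}
p'=p\,[\nu/2+h(p,\zeta)],\qquad h(0,0)=0 .
\end{equation*}
A captured orbit stays in the box from some time $\tau_0$ on. Let $p_0$ be the value of $p$ at $\tau_0$ for neighboring orbits. It is a smooth function of the initial data with nonzero gradient, since the flow is invertible and the unstable direction lies in the plane $\eps=0$.

An orbit with $p_0\neq0$ leaves the box through $p=\pm p_e$ at a time $\tau_e$ given by
\begin{equation*}
\ln\frac{p_e}{|p_0|}=\frac\nu2(\tau_e-\tau_0)+\int_{\tau_0}^{\tau_e}h\,d\tau .
\end{equation*}
Along the orbit, $|h|\le C[e^{-k(\tau-\tau_0)}+e^{-k(\tau_e-\tau)}]$ for some $k>0$. As $p_0\to0$, the integral therefore tends to the sum of two convergent integrals, one along the stable manifold and one along the unstable manifold. In terms of the \emph{miss scale} $c=e^{-\tau_e/2}$, this says
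\begin{equation*}
c^\nu=J_\pm|p_0|\,[1+o(1)],
\end{equation*}
locally uniformly, with $J_\pm$ positive and continuous on the captured set. That set is closed, so finitely many such neighborhoods cover its intersection with the support of $f$. The number of tracers that leave on the side $\pm$ with miss scale below $c$ is thus
\begin{equation}
n_\pm(c)\simeq F_\pm c^\nu,\qquad F_\pm=\int_{\rm captured}\frac{f}{J_\pm|\nabla p_0|}>0 .
\label{count}
\end{equation}
The integral is over arclength for $t_p>0$, and is a value at one point for $t_p=0$. Tracers outside a neighborhood of the captured set have uniformly bounded speeds, by continuous dependence and compactness.

All near misses have the same form after magnification. The path $\Y_c(t)=\X(c^2t)/c$ solves (\ref{model}) on $\Sigma_c$, with Stokes time $t_p/c^2$ and a normal-fluid velocity of order $c$. Its state at $t=-1$ tends, as $c\to0$, to the exit point of the unstable manifold. Let $\Y_\pm(t)$ be the path on $\Sigma_0$ through that point, with $\mathbf u=0$ and with Stokes time $0$ or $\infty$, respectively. Its orbit is unbounded in $\xi$, so it misses the origin and continues for all $t$. By continuous dependence, $\Y_c\to\Y_\pm$ and $\dot\Y_c\to\dot\Y_\pm$ uniformly on bounded time intervals.

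Consider overdamped tracers. One with miss scale $c$ always has $\rho\ge c/C$. For $|t|\ge c^2$ this is immediate, and for $|t|\le c^2$ it follows from the convergence just established. Since $|\dot\X|\le C/\rho$, speeds above $v$ occur only for $c\le C/v$ and $|t|\le C/v^2$.

Put $\omega=cv$, and let $\Theta_\pm(\omega)$ be the length of the set of times at which $|\dot\Y_\pm|>\omega$. The time the tracer spends above $v$, multiplied by $v^2$, is bounded and vanishes for $\omega>C$. It tends to $\omega^2\Theta_\pm(\omega)$ at every continuity point of the monotone function $\Theta_\pm$. With (\ref{count}) we obtain
\begin{equation*}
v^{2+\nu}N(v)\to\sum_\pm F_\pm\int_0^\infty\omega^2\Theta_\pm(\omega)\,\nu\omega^{\nu-1}d\omega .
\end{equation*}
Integrating over $\omega$ at fixed time gives, for $t_p=0$,
\begin{equation}
N(v)\simeq v^{-3-\gamma}\,\frac{1+\gamma}{3+\gamma}\sum_\pm F_\pm\int_{-\infty}^{\infty}|\dot\Y_\pm|^{3+\gamma}dt .
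\label{law2}
\end{equation}
The integral converges because $|\dot\Y_\pm|\le C|t|^{-1/2}$ and $\gamma>-1$.

Thus ${\rm Pr}(v)\sim v^{-4-\gamma}$, which is steeper than $1/v^3$ at every simple reconnection. One extra power of $1/v$ arises because the fast part of the line shrinks, as in Ref.~\cite{bray}. The remaining $\gamma$ powers arise because the tip stretches at the rate $-\V\cdot\K\simeq\gamma/(2|t|)$, which dilutes its tracers.

The same proof applies to any projection of the velocity, with that projection of $\dot\Y_\pm$ in the amplitude. In particular, the $E^{-2}$ law of Ref.~\cite{pfsl} for the kinetic energy becomes $E^{-(5+\gamma)/2}$.

For the exact hyperbola (\ref{hyp}) with $\mathbf u=0$, the amplitude has a closed form. Tracers follow the gradient of $t(x,y)$, so $xy^\gamma$ is conserved and $|\dot\Y|^{-2}=4(x^2/a^4+y^2/b^4)$. We may rescale $c$ so that $\Y_\pm$ is the curve $x=\pm(b/y)^\gamma$. A tracer then starts at a distance $c^{1+\gamma}t_1^{-\gamma/2}$ from the tip, to leading order. Hence $F_\pm=n_0t_1^{-\gamma/2}$, where $n_0$ is the initial line density at the tip. Using $dt=b^2|dy|/(2y|\dot\Y|^2)$, the integral in (\ref{law2}) becomes
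\begin{equation*}
\frac{b^2}{2}\int_0^\infty|\dot\Y|^{1+\gamma}\frac{dy}{y}=\frac{a^2b^{2+\gamma}}{2^{3+\gamma}(1+\gamma)}B\!\left(\frac\gamma2,\frac12\right),
\end{equation*}
where $B$ is the beta function. Each incoming branch therefore contributes
\begin{equation}
N(v)\simeq\frac{n_0a^2(b/2)^{2+\gamma}}{(3+\gamma)\,t_1^{\gamma/2}}\,B\!\left(\frac\gamma2,\frac12\right)v^{-3-\gamma}.
\label{closed}
\end{equation}

Inertia changes the outcome, because a tracer can keep the speed that it acquires. On $\Sigma_0$ without drag, $\ddot\X$ is perpendicular to the line while $\X-2t\dot\X$ is tangent to it. The usual dilatation charge of scale-invariant mechanics,
\begin{equation}
D=\X\cdot\dot\X-t|\dot\X|^2,
\end{equation}
has $\dot D=(\X-2t\dot\X)\cdot\ddot\X=0$, and is conserved through $t=0$. Before the event, (\ref{kin}) gives $D=\xi'^2-|\G|^2/4$, so that $D=-b^2/4$ on $\Y_\pm$. After the event, with $\tau=\ln t$, the same calculation gives $D=|\G_+|^2/4-\xi'^2$. Hence
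\begin{equation}
\xi'^2=(|\G_+|^2+b^2)/4>0\qquad(t>0).
\label{sling}
\end{equation}

The tracer never turns back. It enters along one arm of an outgoing branch, traverses the whole branch, and is thrown out along the other arm. On that arm $\theta=O(\eta^{-2})$, so (\ref{sling}) gives $(\ln\eta)'=1/2+O(\eta^{-2})$. The correction is integrable in $\tau$. Thus $r/t=\eta e^{-\tau/2}$ tends to a limit $w_\pm>0$, and the tangential speed $w=(\xi'+\G_+\cdot\T/2)/\sqrt t$ has the same limit.

It remains to show that this speed survives out to $r=L$ on the actual surface $\Sigma$, with drag. Start at $t=Mc^2$, with $M$ large and then $c$ small, so that $cw$ and $cr/t$ are both close to $w_\pm$. Suppose that
\begin{equation*}
w\ge w_\pm/(2c),\qquad r\ge w_\pm t/(4c).
\end{equation*}
The tracer is then in the far zone, and (\ref{far}) gives $\dot r\ge w_\pm/(3c)$. This preserves the second inequality and brings the tracer to the sphere by a time $O(c)$. Equation (\ref{far}) also gives $|d\ln w/dt|\le C(c^4/t^3+c/t)$. The total change of $\ln w$ is therefore $O(M^{-2})+O(c\ln c^{-1})$, which preserves the first inequality.

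Letting $c\to0$ and then $M\to\infty$, we find that the exit speed is $(w_\pm/c)[1+o(1)]$. By (\ref{count}), the number $Q(v)$ of tracers ejected faster than $v$ is, for every $0<t_p\le\infty$,
\begin{equation}
Q(v)\simeq v^{-\sqrt{1+\gamma}}\sum_\pm F_\pm\,w_\pm^{\sqrt{1+\gamma}} .
\label{law3}
\end{equation}

The exit speeds thus have ${\rm Pr}(v)\sim v^{-1-\sqrt{1+\gamma}}$. For $\gamma<3$ this tail is \emph{heavier} than $1/v^3$, and the mean ejected energy of point tracers diverges.

A camera that follows the tracers beyond the sphere sees the same exponent, provided that the arms continue without returning and with bounded $\V$, $\partial_s\V$, $\K$, and $\mathbf u$. Indeed, (\ref{wdot}) then changes the speed of a fast tracer by at most a bounded factor up to $t_2$, while its earlier speed never exceeds $C/c$. With this flight included, $N(v)$ lies between two positive multiples of $Q(v)$.

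Gross-Pitaevskii simulations \cite{villois} and experiments \cite{stasiak} find $A^+\ge A^-$. Wherever (\ref{gammaA}) applies, this puts the overdamped exponent in $(4,5]$ and the ejection exponent in $(2,1+\sqrt2]$, with the upper values reached for $A^+=A^-$. More generally, $\gamma$ can be read from an image of the incoming tips, so these exponents involve no fitted parameter.

The limits of the derivation should be kept in mind. The hypothesis is verified above for smooth wave functions. On the micron scales of helium experiments it is an assumption, which ignores logarithmic corrections and excludes the undamped Kelvin waves radiated by a corner in frictionless local induction \cite{grv}. Equation (\ref{model}) omits trapping, release, and the action of a tracer on the vortex, which matters when $c$ approaches the tracer size \cite{giuriato}. It also omits tangential pressure forces, which are comparable to inertia unless the tracer is much denser than helium. Equation (\ref{law3}) is therefore intended for dense tracers such as polymer spheres \cite{goodwin}. We expect (\ref{law2}) to apply for $v\ll\sqrt{\kappa/t_p}$, which covers the hydrogen tracers of Ref.~\cite{pfsl}. We have not derived the crossover between the two laws, or averaged them over a tangle.

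Nor do we question the measured $1/v^3$ tails. Fast overdamped tracers do follow a tip for much of their history, so tracks with square-root scaling \cite{pfsl,mastracci} are consistent with (\ref{law2}). The exponent, however, depends on how rare such tracks are. Within the model, a $1/v^3$ tail of overdamped tracers is either preasymptotic or due to events that capture tracers, such as the collapse of rings.

In conclusion, the square-root law for reconnection does not by itself fix the velocity statistics of trapped tracers. The $1/v^3$ law holds, with the amplitude (\ref{law1}), when overdamped tracers are captured. A simple reconnection instead gives the exponents $4+\gamma$ and $1+\sqrt{1+\gamma}$, which record the geometry of the approach. The ejection mechanism resembles the acceleration of charges near a magnetic X line \cite{xline}, where the energy spectrum is likewise set by how long a particle avoids escape. Since only kinematics and scaling enter, the results also apply to particles sliding on other line defects whose reconnections satisfy the same hypothesis.

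\begin{thebibliography}{99}
\bibitem{k41} A. N. Kolmogorov, Dokl. Akad. Nauk SSSR {\bf 30}, 301 (1941).
\bibitem{classical} A. Vincent and M. Meneguzzi, J. Fluid Mech. {\bf 225}, 1 (1991); A. Noullez {\it et al.}, J. Fluid Mech. {\bf 339}, 287 (1997).
\bibitem{donnelly} R. J. Donnelly, {\it Quantized Vortices in Helium II} (Cambridge University Press, 1991).
\bibitem{pfsl} M. S. Paoletti, M. E. Fisher, K. R. Sreenivasan, and D. P. Lathrop, Phys. Rev. Lett. {\bf 101}, 154501 (2008).
\bibitem{lamantia} M. La Mantia and L. Skrbek, Europhys. Lett. {\bf 105}, 46002 (2014).
\bibitem{mastracci} B. Mastracci and W. Guo, Phys. Rev. Fluids {\bf 3}, 063304 (2018); arXiv:1810.11566.
\bibitem{goodwin} C. O. Goodwin {\it et al.}, arXiv:2604.00707.
\bibitem{eulerian} I. A. Min, I. Mezi\'c, and A. Leonard, Phys. Fluids {\bf 8}, 1169 (1996); A. C. White {\it et al.}, Phys. Rev. Lett. {\bf 104}, 075301 (2010); A. W. Baggaley and C. F. Barenghi, arXiv:1110.5767.
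\bibitem{beck} C. Beck and S. Miah, arXiv:1207.4062.
\bibitem{bray} A. J. Bray, arXiv:cond-mat/9611209; G. F. Mazenko, arXiv:cond-mat/9808223.
\bibitem{local} S. Nazarenko and R. West, J. Low Temp. Phys. {\bf 132}, 1 (2003); M. V. Berry and M. R. Dennis, J. Phys. A {\bf 40}, 65 (2007).
\bibitem{villois} A. Villois, D. Proment, and G. Krstulovic, arXiv:1612.00386; Phys. Rev. Lett. {\bf 125}, 164501 (2020).
\bibitem{mineda} Y. Mineda, M. Tsubota, Y. A. Sergeev, C. F. Barenghi, and W. F. Vinen, Phys. Rev. B {\bf 87}, 174508 (2013); see also H. Adachi and M. Tsubota, arXiv:0906.3142.
\bibitem{shilnikov} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, and L. O. Chua, {\it Methods of Qualitative Theory in Nonlinear Dynamics}, Part I (World Scientific, 1998). We use only the theorem that a hyperbolic equilibrium of a smooth vector field has smooth stable and unstable manifolds, tangent to the corresponding eigenspaces.
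\bibitem{stasiak} P. Z. Stasiak {\it et al.}, arXiv:2411.08942.
\bibitem{grv} S. Guti\'errez, J. Rivas, and L. Vega, Commun. Partial Differ. Equations {\bf 28}, 927 (2003).
\bibitem{giuriato} U. Giuriato and G. Krstulovic, arXiv:2007.10008.
\bibitem{xline} S. V. Bulanov and P. V. Sasorov, Sov. Astron. {\bf 19}, 464 (1976); H.-J. Deeg, J. E. Borovsky, and N. Duric, Phys. Fluids B {\bf 3}, 2660 (1991).
\end{thebibliography}

\end{document}
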